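\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[OT2,T1]{fontenc}
\usepackage[british]{babel}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inv}{inv}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\cyc}{\mathrm{cyc}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
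\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Ultrasolvable embedding problems and Brauer groups of gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Yakovlev's problem of determining which extensions of finite groups with abelian kernel give rise, over some number field, to a solvable embedding problem all of whose solutions are fields. The answer is a cohomological criterion which can be checked by an algorithm. We also determine which embedding problems with abelian kernel are solvable for every Galois extension of number fields. The main tool is a version of the Scholz--Reichardt theorem in which arithmetic Chern--Simons invariants are prescribed.
\end{abstract}

\maketitle
\tableofcontents

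\section{Introduction}

\subsection{Yakovlev's problem}
Let
\begin{equation}\label{eq:ext}
1 \to A \to G \to F \to 1
\end{equation}
be an extension of finite groups with $A$ abelian. Let $L$ be a number field with absolute Galois group $\Gamma_L$. A surjection $\varphi:\Gamma_L \to F$ poses an embedding problem, whose solutions are the lifts of $\varphi$ to $G$. A lift defines a Galois algebra, which is a field exactly when the lift is surjective. The embedding problem is \emph{ultrasolvable} if it has a solution and every solution is surjective. The extension \eqref{eq:ext} is called ultrasolvable if this happens for some $L$ and some $\varphi$.

\begin{problem}[Yakovlev]
Give necessary and sufficient conditions for \eqref{eq:ext} to be ultrasolvable.
\end{problem}

A split extension with $A \neq 1$ is never ultrasolvable, whereas one with $A$ in the Frattini subgroup of $G$ always is. The first other examples are due to Kiselev and Lur'e \cite{KL13}. Yakovlev \cite{Yak15} showed that an ultrasolvable problem over a local field gives one over a number field. Kiselev \cite{Kis16} treated $p$-extensions of odd order with $A$ cyclic and $F$ abelian, and Kiselev and Yakovlev \cite{KY18} treated extensions of odd order with $A$ cyclic.

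The difficulty for general $A$ is that embedding problems can fail the Hasse principle. For a \emph{given} $\varphi$ the obstruction is well understood \cite{Yak67,ILF97}. However, to answer Yakovlev's question one has to know which values this obstruction takes as $L$ and $\varphi$ vary. We determine these values, and so solve the problem for all $A$ and $F$.

\subsection{The criterion}\label{sec:criterion}
Let $H$ be a finite group acting on a number field $E$, not necessarily faithfully, and put $k = E^H$. The quotient stack $\X = [\Spec E/H]$ is a gerbe over $k$. A point of $\X$ over a field $K \supseteq k$ is given by a homomorphism $x : \Gamma_K \to H$ which lifts $\Gamma_K \to \Gal(E/k)$.

We call a finite $H$-set $Y$ \emph{pseudo-split} if every element of $H$ has a fixed point in $Y$. Put $T_Y = \Gm^Y/\Gm$. A class $b \in \HH^2(H,(E^\times)^Y)$ has a value in $\Br K$ at each pair $(x,y)$, where $x$ is a $K$-point of $\X$ and $y \in Y$ is fixed by $x(\Gamma_K)$. We say that $b$ is \emph{locally trivial} if these values vanish whenever $K$ is a finite extension of a completion of $k$. Our obstruction group is
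\[
\Ob(H,Y) = \HH^2(H,T_Y(E))\big/\{\text{images of locally trivial classes}\}.
\]

Let $M$ be a finite $H$-module killed by $n$, where $\mu_n \subset E$, and let $\widehat{M} = \Hom(M,\mu_n)$. A class $\xi \in \HH^1(H,\widehat{M})$ is represented by an $\widehat{M}$-torsor $Y_\xi$ with an action of $H$. It is pseudo-split exactly when $\xi$ lies in the subgroup $\Sha^1_\cyc(H,\widehat{M})$ of classes which vanish on all cyclic subgroups. There is an equivariant homomorphism
\begin{equation}\label{eq:f}
f_\xi : M \to T_{Y_\xi}(E), \qquad m \mapsto \big((y-y_0)(m)\big)_{y \in Y_\xi},
\end{equation}
which does not depend on the choice of $y_0 \in Y_\xi$.

Now let $G_1,\dots,G_r$ be the maximal subgroups of $G$ which do not contain $A$. Each $G_j$ is an extension of $F$ by $A_j = A \cap G_j$, with class $c_j \in \HH^2(F,A_j)$, say. Let $n$ be the exponent of $A$, and let $G \times (\Z/n\Z)^\times$ act on $E = \Q(\mu_n)$ through the second factor.

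\begin{theorem}[Ultrasolvability]\label{thm:ultra}
The extension \eqref{eq:ext} is ultrasolvable if and only if there exist
\begin{enumerate}
\item a subgroup $H \subseteq G \times (\Z/n\Z)^\times$ which maps onto $G$,
\item classes $\xi_j \in \Sha^1_\cyc(H,\widehat{A}_j)$ for $1 \leq j \leq r$,
\item a homomorphism $\Ob(H,\prod_j Y_{\xi_j}) \to \Q/\Z$ which is non-zero on the image of $f_{\xi_j *}(c_j)$ for every $j$.
\end{enumerate}
Moreover, there is an algorithm which decides whether these exist.
\end{theorem}

If $n$ is a power of an odd prime, then one may replace $\Ob(H,Y)$ by $\HH^2(H,T_Y(E))$ in the statement (Proposition~\ref{prop:odd}). The criterion then concerns only the cohomology of finite groups with coefficients in finitely generated modules (Remark~\ref{rem:units}).

\subsection{Universal solvability}
Our method also answers a related question. Following Serre, a class $c \in \HH^2(G,M)$ is \emph{negligible} if it vanishes under every homomorphism $\Gamma_K \to G$ for every field $K$. Merkurjev and Scavia \cite{MS24} determined the negligible classes when the fields considered contain enough roots of unity. One obtains a different notion on allowing only number fields $K$. For example, not all Galois representations over $\F_2$ lift to $\Z/4\Z$ \cite{MS25}, yet Scavia \cite{Sca26} has shown that those of number fields do. We obtain a criterion for arbitrary $G$ and $M$.

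\begin{theorem}[Universal solvability over number fields]\label{thm:universal}
Let $G$ be a finite group, $M$ a finite $G$-module killed by $n$, $E = \Q(\mu_n)$ and $c \in \HH^2(G,M)$. The following are equivalent.
\begin{enumerate}
\item $\psi^*c = 0$ for every number field $L$ and every homomorphism $\psi : \Gamma_L \to G$.
\item $f_{\xi*}(c) = 0$ in $\Ob(H,Y_\xi)$ for every subgroup $H \subseteq G \times (\Z/n\Z)^\times$ and every $\xi \in \Sha^1_\cyc(H,\widehat{M})$.
\end{enumerate}
\end{theorem}

The conditions with $\xi = 0$ express solvability over local fields. We show in \S\ref{sec:example} that they do not suffice.

\subsection{Realising invariants}
Both theorems come from the following result. A \emph{marked point} of $(\X,Y)$ is a point $x$ of $\X$ over a number field $L$, together with a fixed point in $Y$ of the decomposition group at each place of $L$. Class field theory attaches to it a character of $\Ob(H,Y)$, which we call its \emph{invariant} (Definition~\ref{def:invariant}).

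\begin{theorem}[Realisation]\label{thm:realisation}
Let $H$ be a finite group acting on a number field $E$, and let $Y$ be a pseudo-split $H$-set. Every character of a finite subgroup of $\Ob(H,Y)$ is the restriction of the invariant of a marked point for which $x : \Gamma_L \to H$ is surjective.
\end{theorem}

The heart of the proof is Theorem~\ref{thm:Scholz}. This refines the method of Scholz and Reichardt \cite[Ch.~2]{Ser08}, which builds a $p$-extension by successive central steps. In the presence of $p$th roots of unity their method meets an obstruction, which Shafarevich avoided by a shrinking process \cite[\S9.6]{NSW08}. We instead identify the obstruction with an invariant of degree $3$ of the previous step, and prescribe these invariants throughout the induction. They are arithmetic Chern--Simons invariants in the sense of Kim \cite{Kim15}; similar invariants appear in work of Liu \cite{Liu22} and of Sawin and Wood \cite{SW24}. For them to be defined on ramified extensions we use classes which vanish on cyclic subgroups. The corresponding device in degree $2$ is the Brauer group of $BG$ unramified along sectors, of Loughran and Santens \cite[\S\S5--7]{LS24}. Harpaz and Wittenberg \cite{HW20} have shown that the Brauer--Manin obstruction governs the behaviour of $p$-extensions at finitely many places, but here we need to control every place.

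\subsection{Structure of the paper}
In \S\ref{sec:marked} we define the invariant of a marked point and relate it to Poitou--Tate duality. In \S\ref{sec:Scholz} we prove our version of the Scholz--Reichardt theorem. In \S\ref{sec:realisation} we deduce Theorem~\ref{thm:realisation} and the two criteria. The locally trivial classes are determined in \S\ref{sec:local}, which yields the algorithm. We finish in \S\ref{sec:examples} with examples.

\subsection{Notation and conventions}
Homomorphisms and cochains on profinite groups are continuous, cochains are normalised, and coefficients are written additively. We write $\inv_v$ for the local invariant at a place $v$. Once a prime $p$ is fixed we put $\mu = \mu_{p^\infty}$. We use without comment that $\HH^3(L,\Gm) = 0$ for a number field $L$, and that $\HH^2(C,\mu) = 0$ for a finite cyclic group $C$ acting trivially.

\section{Marked points}\label{sec:marked}

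\subsection{The invariant}
Let $H,E,k,\X$ be as in \S\ref{sec:criterion}, and let $Y$ be pseudo-split. Put $\Pi_k = H \times_{\Gal(E/k)} \Gamma_k$, so that $\Br \X = \HH^2(\Pi_k,\bar{k}^\times)$. The set $Y$ defines a finite \'etale cover $\mathcal{Y} \to \X$, and $\Br \mathcal{Y} = \HH^2(\Pi_k,(\bar{k}^\times)^Y)$.

By Hilbert's Theorem 90, the group $\HH^2(H,T_Y(E))$ injects into $\HH^2(\Pi_k,T_Y(\bar{k}))$. Similarly $\HH^2(H,(E^\times)^Y)$ is the subgroup of $\Br\mathcal{Y}$ which vanishes on $\Gamma_E = \ker(\Pi_k \to H)$. By the Hasse principle for the Brauer group of $E$, this subgroup contains every element of $\Br \mathcal{Y}$ which vanishes at all local points. Therefore we may test whether a class vanishes in $\Ob(H,Y)$ after replacing $E$ by a larger Galois extension $E'/k$ and $H$ by $H \times_{\Gal(E/k)}\Gal(E'/k)$. This does not change $\X$.

Let $x$ be a point of $\X$ over a number field $L$, and let $L_Y$ be the \'etale $L$-algebra defined by the $\Gamma_L$-set $Y$. We have the exact sequence
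\[
\Br L \to \Br L_Y \to \HH^2(L,T_Y) \to \HH^3(L,\Gm) = 0.
\]

\begin{definition}\label{def:invariant}
A \emph{marking} of $x$ is the choice of an $L_w$-point $y_w$ of $\Spec L_Y$ for every place $w$ of $L$. The \emph{invariant} of the marked point is the homomorphism
\[
\tau : \Ob(H,Y) \to \Q/\Z, \qquad \tau(\gamma) = \sum_w \inv_w b(y_w),
\]
where $b \in \Br L_Y$ is any lift of $x^*\gamma$.
\end{definition}

The sum is finite, is independent of $b$ by the reciprocity law, and vanishes on the images of locally trivial classes. Invariants are compatible with equivariant maps of $H$-sets.

\subsection{Poitou--Tate duality}
The following is a reformulation of the classical criterion for solvability.

\begin{lemma}\label{lem:PT}
Let $M$ be as in \S\ref{sec:criterion}, let $c \in \HH^2(H,M)$, and let $x : \Gamma_L \to H$ be a surjective point of $\X$. Then $x^*c \neq 0$ if and only if there are $\xi \in \Sha^1_\cyc(H,\widehat{M})$ and a marking of $x$ in $Y_\xi$ such that $\tau(f_{\xi*}c) \neq 0$.
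\end{lemma}
\begin{proof}
Sufficiency is clear. Assume first that $x^*c$ is non-zero at a place $w$. By local duality there is $\chi \in \widehat{M}$, fixed by the decomposition group at $w$, with $\inv_w(\chi_*x^*c) \neq 0$. We take $\xi = 0$, so that $Y_\xi = \widehat{M}$, and mark by $\chi$ at $w$ and by $0$ elsewhere.

Otherwise $x^*c$ is a non-zero element of $\Sha^2(L,M)$, so it pairs non-trivially with some $\xi \in \Sha^1(L,\widehat{M})$. By the Chebotarev density theorem $\xi$ is inflated from $\Sha^1_\cyc(H,\widehat{M})$. A marking $(y_w)$ exists as $\xi$ is everywhere locally trivial. Choose cocycles for $c$ and $\xi$, and identify $Y_\xi$ with $\widehat{M}$ carrying the action twisted by $\xi$. The cochain $(y \cup c)_y$ lifts $f_{\xi*}c$, and its coboundary is the constant function $\pm\xi \cup c$. Write the latter as $d\epsilon$ over $L$. Then $\tau(f_{\xi*}c) = \sum_w \inv_w(y_w \cup c - \epsilon)$. Up to sign this is Tate's formula for the pairing of $x^*c$ with $\xi$ \cite[Ch.~I, \S4]{Mil06}.
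\end{proof}

\section{The Scholz--Reichardt theorem with prescribed invariants}\label{sec:Scholz}

\subsection{Traces}
Let $p$ be a prime, $L$ a number field containing $\mu_p$, and $S$ a finite set of places containing those above $p$ and $\infty$. Let $\Omega/L$ be a Galois extension which contains $\mu$ and is unramified outside $S$. We assume that $\Delta = \Gal(\Omega/L)$ satisfies
\begin{equation}\label{eq:Delta}
\HH^3(\Delta,\mu) = 0, \qquad \HH^i(\Delta,M) \text{ is finite for all $i$ and all finite $p$-primary } M.
\end{equation}
Let $1 \to P \to \Pi \to \Delta \to 1$ be an extension of profinite groups, where $P$ is a finite $p$-group on which $\Pi$ acts through a $p$-group. For each $v \in S$ put $\Gamma_v = \Gal(\bar{L}_v/L_v)$, fix an embedding $\Omega \to \bar{L}_v$, and fix a lift $x_v : \Gamma_v \to \Pi$ of the resulting map $\Gamma_v \to \Delta$.

We consider pairs $\alpha = (a,(\eta_v)_{v \in S})$ with $a \in Z^3(\Pi,\mu)$, $\eta_v \in C^2(\Gamma_v,\mu)$ and $d\eta_v = x_v^*a$. Their group modulo the pairs $(d\beta,(x_v^*\beta + d\lambda_v))$ is the relative cohomology group $\HH^3_S(\Pi)$, and the sequence
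\begin{equation}\label{eq:relative}
\HH^2(\Pi,\mu) \to \bigoplus_{v \in S} \HH^2(\Gamma_v,\mu) \to \HH^3_S(\Pi) \to \HH^3(\Pi,\mu)
\end{equation}
is exact. We call the classes $(0,(\eta_v))$ \emph{local}.

\begin{definition}
Let $B(\Pi) \subseteq \HH^3_S(\Pi)$ be the subgroup where $a$ is a coboundary on every cyclic subgroup of $P$. A \emph{trace} is a homomorphism $t : B(\Pi) \to \Q/\Z$ which sends each local class $(0,(\eta_v))$ to $\sum_{v \in S} \inv_v \eta_v$.
\end{definition}

By \eqref{eq:relative}, a trace exists if and only if
\begin{equation}\label{eq:BM}
\sum_{v \in S} \inv_v x_v^*\beta = 0 \quad \text{for all } \beta \in \HH^2(\Pi,\mu).
\end{equation}
The group $\HH^3(\Pi,\mu)$ is finite by \eqref{eq:Delta} and the Hochschild--Serre spectral sequence. Hence $B(\Pi)$ is finite modulo local classes.

\subsection{Good solutions}
Let $\Lambda \subseteq \Pi$ be an open normal subgroup with $\Lambda \cap P = 1$, so that $P\Lambda = P \times \Lambda$.

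\begin{definition}
A \emph{solution} is a lift $x : \Gamma_L \to \Pi$ of $\Gamma_L \to \Delta$, together with an embedding $\bar{L} \to \bar{L}_v$ for every place $v$. For $v \in S$ we require that the embedding extends the given one on $\Omega$ and that $x|_{\Gamma_v} = x_v$. The solution is \emph{$\Lambda$-good} if for each $w \notin S$ either $x$ is unramified at $w$, or $x(\Gamma_w) \subseteq C\Lambda$ for some cyclic subgroup $C \subseteq P$.
\end{definition}

Let $\alpha = (a,(\eta_v))$ represent a class in $B(\Pi)$. For each cyclic $C \subseteq P$ choose $\eta_C \in C^2(C,\mu)$ with $d\eta_C = a|_C$. We take $\Lambda$ so small that $a$ factors through $\Pi/\Lambda$ and that $\Lambda$ fixes the values of these cochains. Let $x$ be a $\Lambda$-good solution. For $w \notin S$ we define a cochain $\eta_w$ with $d\eta_w = x^*a|_{\Gamma_w}$ as follows. If $x$ is unramified at $w$, we take any unramified such cochain; it exists and is unique up to coboundaries since $\widehat{\Z}$ has cohomological dimension $1$. If $x(\Gamma_w) \subseteq C\Lambda$, we pull back $\eta_C$ along the projection to $C$. Finally choose $\epsilon \in C^2(\Gamma_L,\bar{L}^\times)$ with $d\epsilon = x^*a$, and put
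\begin{equation}\label{eq:tx}
t_x(\alpha) = \sum_{\text{all } v} \inv_v(\eta_v - \epsilon|_{\Gamma_v}).
\end{equation}
Almost all terms vanish, being given by unramified cocycles whose values are units.

The sum is independent of $\epsilon$ by reciprocity. The two rules for $\eta_w$ agree when both apply. Two choices of $\eta_C$ differ by a coboundary, and $t_x$ vanishes on a pair $(d\beta,(x_v^*\beta+d\lambda_v))$, as one sees by taking $\epsilon = x^*\beta$ and $\eta_C = \beta|_C$. So any two systems of choices for a given class yield the same value once $\Lambda$ is small enough. As $B(\Pi)$ is finite modulo local classes, it follows that $t_x$ is a trace for all sufficiently small $\Lambda$. Below we use only finitely many auxiliary cochains on $\Pi$ and its subquotients. These are chosen first, and $\Lambda$ is taken small with respect to all of them.

\begin{theorem}\label{thm:Scholz}
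Let $t$ be a trace. For all sufficiently small $\Lambda$ there is a surjective $\Lambda$-good solution $x$ with $t_x = t$.
\end{theorem}

\subsection{Central extensions}
We require two lemmas. In the first, $\Pi$ may be any profinite group acting on $\mu$ and fixing $\mu_p$. Let $Z = \F_p$ be a central subgroup of $\Pi$ which acts trivially on $\mu$, and put $\Pi' = \Pi/Z$. Choose a cochain $z : \Pi \to Z$ with $z(ug) = u + z(g)$ for $u \in Z$. Then $e = dz$ is a cocycle on $\Pi'$, which represents the extension up to sign. If $\kappa$ and $a'$ are cochains on $\Pi'$ with values in $\mu_p$ and $\mu$ respectively, then
\[
d(z \cup \kappa + a') = -z \cup d\kappa + (e \cup \kappa + da').
\]
So the cochains $z \cup \kappa + a'$ form a subcomplex $K^\bullet$ of $C^\bullet(\Pi,\mu)$.

\begin{lemma}\label{lem:central}
The map $\HH^i(K^\bullet) \to \HH^i(\Pi,\mu)$ is bijective for $i \leq 2$. For $i = 3$ it is injective, and its image is the kernel of restriction to $Z$.
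\end{lemma}
\begin{proof}
Filter cochains by the number of final arguments in which they factor through $\Pi'$, as in \cite{HS53}. For $C^\bullet(\Pi,\mu)$ this gives $E_1^{ij} = C^i(\Pi',\HH^j(Z,\mu))$, and $K^\bullet$ accounts exactly for the rows $j = 0,1$. The row $j = 2$ is zero, whence the result.
\end{proof}

\begin{lemma}\label{lem:duality}
Let $S_1 \supseteq S$ be a finite set of places, and let $W$ be any set of places disjoint from $S_1$. In what follows, the given local classes are unramified at almost all places.
\begin{enumerate}
\item Let $\chi_v \in \HH^1(L_v,\F_p)$ for all $v$. Assume that $\sum_v \inv_v(\chi_v \cup \psi) = 0$ for every $\psi \in \HH^1(L,\mu_p)$ which is unramified outside $S_1$ and trivial on $W$. Then there is $\chi \in \HH^1(L,\F_p)$ such that $\chi - \chi_v$ is zero for $v \in S_1$ and unramified for $v \notin S_1 \cup W$.
\item Let $\psi_w \in \HH^1(L_w,\mu_p)$ for $w \notin S_1$. Assume that $\sum_{w \notin S_1} \inv_w(\chi \cup \psi_w) = 0$ for every $\chi \in \HH^1(L,\F_p)$ which is trivial on $S_1$ and unramified outside $W$. Then there is $\psi \in \HH^1(L,\mu_p)$ which equals $\psi_w$ at all $w \in W$.
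\end{enumerate}
\end{lemma}
\begin{proof}
For finite $W$ both parts follow from the Poitou--Tate sequence \cite[(8.6.10)]{NSW08}, and in (2) the difference $\psi - \psi_w$ is moreover unramified for all $w \notin S_1$. The general case follows on exhausting $W$ by finite sets, as only finitely many elements of $\HH^1(L,\mu_p)$ are unramified outside $S_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Scholz}}
We use induction on $|P|$. If $P = 1$, then every class is local by \eqref{eq:Delta} and there is nothing to prove. Otherwise choose $Z \subseteq P$ of order $p$ and central in $\Pi$. We denote images in $\Pi' = \Pi/Z$ by primes. Let $\mathcal{C}$ be the set of subgroups of $P'$ whose preimage in $P$ is cyclic; it contains the trivial group. Every other cyclic subgroup of $P'$ lifts isomorphically to $P$.

By Lemma~\ref{lem:central} we may represent each class of $B(\Pi)$ with
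\begin{equation}\label{eq:form}
a = z \cup \kappa + a', \qquad \kappa \in Z^2(\Pi',\mu_p),
\end{equation}
and the class of $\kappa$ is well-defined. Let $C' \in \mathcal{C}$ have preimage $C$. Applying the lemma to $C$ shows that we may take
\begin{equation}\label{eq:etaC}
\eta_C = -z \cup \theta_{C'} + \eta'_{C'}, \qquad d\theta_{C'} = \kappa|_{C'},
\end{equation}
where $\theta_{C'}$ and $\eta'_{C'}$ are cochains on $C'$.

There are finitely many homomorphisms $\psi : \Pi' \to \mu_p$ which vanish on all members of $\mathcal{C}$. For each of them put
\[
\alpha_\psi = \big(e \cup \psi,\ (x_v^*(z \cup \psi))_{v \in S}\big).
\]
This lies in $B(\Pi')$, since on a cyclic subgroup of $P'$ either $\psi$ vanishes or $e$ is a coboundary. Its inflation to $B(\Pi)$ is zero.

Let $t'$ be the composite of $t$ with inflation. We take $\Lambda$ small, and in particular acting trivially on $\mu_{|P|}$. By induction there is a surjective $\Lambda'$-good solution $x'$ with $t_{x'} = t'$. In particular
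\begin{equation}\label{eq:vanish}
t_{x'}(\alpha_\psi) = 0 \quad \text{for all } \psi \text{ as above}.
\end{equation}

\subsubsection*{Step 1: a good lift}
Choose a place $w_0 \notin S$ at which $x'$ is unramified and has image in $\Lambda'$. Let $S_1$ consist of $S$, $w_0$ and the places where $x'$ ramifies. Let $W$ be the set of $w \notin S_1$ such that $x'(\Gamma_w) \subseteq C'\Lambda'$ for some $C' \in \mathcal{C}$.

We choose local lifts $x_w : \Gamma_w \to \Pi$ of $x'$ for all $w \notin S$. For $w \notin S_1$ we take $x_w$ unramified. For $w \in S_1 \setminus S$ we have $\mu_{|P|} \subset L_w$, so by Kummer theory there is a lift with image in $C\Lambda$ for a cyclic $C \subseteq P$. At $w_0$ we take $C = Z$ and a ramified lift.

The class of $x'^*e$ in $\HH^2(L,\F_p) \cong \Br L[p]$ is everywhere locally trivial, so $x'$ has a global lift $x^0$. Put $\chi_v = x_v^*z - x^{0*}z|_{\Gamma_v} \in \HH^1(L_v,\F_p)$. We check the hypothesis of Lemma~\ref{lem:duality}(1). By the Chebotarev density theorem, an element of $\HH^1(L,\mu_p)$ which is trivial on $W$ comes from a homomorphism $\psi : \Pi'/\Lambda' \to \mu_p$ which vanishes on all members of $\mathcal{C}$. Then
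\[
\sum_v \inv_v(\chi_v \cup \psi) = \sum_v \inv_v\big(x_v^*(z \cup \psi) - x^{0*}(z \cup \psi)\big) = t_{x'}(\alpha_\psi).
\]
Indeed, we may take $\epsilon = x^{0*}(z \cup \psi)$ in \eqref{eq:tx}. The cochain $x_w^*(z \cup \psi)$ is unramified for $w \notin S_1$. For $w \in S_1 \setminus S$ it agrees with $\eta_w$ up to a coboundary, as both are pulled back from primitives of $e \cup \psi$ on a cyclic subgroup of $P$.

The sum therefore vanishes by \eqref{eq:vanish}. Twisting $x^0$ by the character given by Lemma~\ref{lem:duality}(1), we obtain a lift $x$ which equals $x_v$ at all $v \in S_1$ and is unramified outside $S_1 \cup W$. With the embeddings of $x'$, any such lift is a solution. It is $\Lambda$-good by the definition of $\mathcal{C}$, and it is surjective since inertia at $w_0$ maps onto $Z$. Moreover $t_x = t$ on all classes inflated from $B(\Pi')$.

\subsubsection*{Step 2: twisting}
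Let $B_0 \subseteq B(\Pi)$ be the subgroup on which $x'^*\kappa$ is trivial in $\HH^2(\Gamma_v,\mu_p)$ for all $v \in S$. We arrange that $t_x = t$ on $B_0$.

Let $\alpha \in B_0$. The class of $x'^*\kappa$ is also trivial at each $w \notin S$, since there it is either unramified or pulled back from a cyclic subgroup of $P'$. Hence $x'^*\kappa = d\phi$ for some $\phi \in C^1(\Gamma_L,\mu_p)$. For $w \in W$, let $\theta_w$ be the pull-back of $\theta_{C'}$, where $C'$ is the projection of $x'(\Gamma_w)$ to $P'$. For $w \notin S_1 \cup W$, let $\theta_w$ be any unramified primitive of $x'^*\kappa|_{\Gamma_w}$.

Let $\Xi$ be the group of $\chi \in \HH^1(L,\F_p)$ which are trivial on $S_1$ and unramified outside $W$. The twist $x\chi$ has all the properties obtained in Step~1. By \eqref{eq:form} and \eqref{eq:etaC}, replacing $x$ by $x\chi$ replaces $\epsilon$ by $\epsilon - \chi \cup \phi$, and replaces $\eta_w$ by $\eta_w - \chi \cup \theta_w$ for $w \notin S_1$. Thus
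\begin{equation}\label{eq:twist}
t_{x\chi}(\alpha) - t_x(\alpha) = \sum_{w \notin S_1} \inv_w\big(\chi \cup (\phi - \theta_w)\big).
\end{equation}
This is a bilinear pairing of $\Xi$ with the finite group $B_0/\{\text{local classes}\}$. It suffices to show that $t - t_x$ vanishes on its right kernel. For this we show that any $\alpha$ in the kernel is inflated from $B(\Pi')$.

By Lemma~\ref{lem:duality}(2), after changing $\phi$ by a cocycle we have $\phi|_{\Gamma_w} = \theta_w$ for all $w \in W$. Put $U = x'^{-1}(\Lambda')$. Then $\phi(\sigma\rho) = \phi(\sigma) + \phi(\rho)$ whenever $\sigma$ or $\rho$ lies in $U$, so $\phi|_U$ is a homomorphism invariant under conjugation by $\Gamma_L$. It vanishes on the Frobenius elements which lie in $U$, as $\theta_w = 0$ for these places. Hence it is zero, and $\phi = x'^*\phi_0$ for a cochain $\phi_0$ on $\Pi'$ with $d\phi_0 = \kappa$.

Now $a + d(z \cup \phi_0) = a' + e \cup \phi_0$ is a cocycle on $\Pi'$. By the Chebotarev density theorem, each member of $\mathcal{C}$ has a conjugate $C'$ which arises from some $w \in W$. For this conjugate we have $\theta_{C'} = \phi_0|_{C'}$, so our cocycle restricts to $d\eta'_{C'}$ by \eqref{eq:etaC}. It is also a coboundary on the other cyclic subgroups of $P'$, since these lift to $P$. Therefore $\alpha$ is inflated from $B(\Pi')$, as required.

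\subsubsection*{Step 3: moving the embeddings}
The character $t - t_x$ now vanishes on $B_0$. So it has the form $\alpha \mapsto \sum_{v \in S} u_v \inv_v(x'^*\kappa)$ for some $u_v \in \F_p$. Let $v \in S$ and $u \in Z$, and choose $\sigma \in \Gamma_L$ with $x(\sigma) = u$. Composing the embedding $\bar{L} \to \bar{L}_v$ with $\sigma$ gives another solution, since $\sigma$ fixes $\Omega$ and $u$ is central. This changes $\epsilon|_{\Gamma_v}$ to the restriction of the conjugate of $\epsilon$ by $\sigma$. By the usual homotopy between conjugation and the identity, the difference is, up to sign and a coboundary, the pull-back under $x_v$ of
\[
(g,h) \mapsto a(u,g,h) - a(g,u,h) + a(g,h,u) = u\,\kappa(g,h).
\]
Here we have used \eqref{eq:form}. Hence $t_x(\alpha)$ changes by $\pm u \inv_v(x'^*\kappa)$. A suitable choice of $u$ at each $v \in S$ gives $t_x = t$. \qed

\section{Realising invariants}\label{sec:realisation}

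We return to the setting of \S\ref{sec:marked}. We first show that invariants separate the elements of $\Ob(H,Y)$, and then that a sum of invariants is achieved over a single field.

\subsection{Invariants separate classes}

\begin{proposition}\label{prop:separate}
If $\gamma \in \HH^2(H,T_Y(E))$ is killed by the invariant of every marked point, then $\gamma$ is zero in $\Ob(H,Y)$.
\end{proposition}
\begin{proof}
We may assume that $\gamma$ has order a power of a prime $p$, and that $\mu_p \subset E$. The hypothesis passes to a Sylow $p$-subgroup of $H$, and corestriction preserves local triviality. So we may assume that $H$ is a $p$-group, in which case $\mu_p \subset k$.

Let $S$ be a finite set of places of $k$ which contains those above $p$ and $\infty$ and those ramified in $E$. Let $k_S$ be the maximal extension unramified outside $S$, and put $\Delta = \Gal(k_S/k)$ and $\Pi = H \times_{\Gal(E/k)} \Delta$. Then \eqref{eq:Delta} holds by \cite[(8.3.20), (8.6.10)]{NSW08}, as $\HH^3(\mathbb{R},\mu_{2^\infty}) = 0$. The quotient of $T_Y(\bar{k})$ by its torsion is uniquely divisible. Hence for $S$ large enough, $\gamma$ comes from $\HH^2(\Pi,\mu^Y/\mu)$. We represent it by a cochain $b \in C^2(\Pi,\mu^Y)$ whose coboundary $a = db$ has values in $\mu$. If a subgroup of $\Pi$ fixes $y \in Y$, then the coordinate $b(y)$ is a primitive of $a$ on that subgroup. In particular $a$ is a coboundary on every cyclic subgroup of $P = \ker(\Pi \to \Delta)$.

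For each place $v$ of $k$, let $\mathcal{Z}_v$ be the free abelian group on the triples $(K,x,y)$, where $K/k_v$ is finite, $x$ is a $K$-point of $\X$, and $y \in Y$ is fixed by $x(\Gamma_K)$. Such a triple has degree $[K:k_v]$. For $v \notin S$ we fix a triple $o_v$ of degree $1$ with $x$ unramified, which exists as $Y$ is pseudo-split. Let $\mathcal{Z}$ be the group of families $\mathbf{z} = (z_v) \in \prod_v \mathcal{Z}_v$ which have a common degree $d$ and satisfy $z_v = d\,o_v$ for almost all $v$. Summing local invariants pairs $\mathcal{Z}$ with $\HH^2(\Pi,\mu^Y)$, and so with $\HH^2(\Pi,\mu)$. The image of $\HH^2(\Delta,\mu)$ pairs trivially by reciprocity, and it has finite index in $\HH^2(\Pi,\mu)$.

Let $\mathbf{z}$ be effective of positive degree and orthogonal to $\HH^2(\Pi,\mu)$; a suitable multiple of any non-zero effective family will do. Let $S' \supseteq S$ be a finite set outside which $z_v = d\,o_v$. By weak approximation and Krasner's lemma there is a field $L$ of degree $d$ over $k$ whose completions above $S'$ are the fields occurring in $\mathbf{z}$, and which is totally ramified at some place outside $S'$. Then $L \cap k_S = k$. We are now in the setting of \S\ref{sec:Scholz}, with $\Omega = Lk_S$ and with the local lifts at the places above $S'$ given by $\mathbf{z}$. Condition \eqref{eq:BM} holds. Consider
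\[
\alpha = \big(a,\ (x_w^*b(y_w))_{w \mid S'}\big) \in B(\Pi).
\]
Any $\Lambda$-good solution $x$, with $\Lambda$ small, has a marking which extends the given $y_w$, and the cochains $b(y)$ supply the $\eta_w$ at the remaining places. The cocycle $x^*b - \epsilon$ lifts $x^*\gamma$ to $\Br L_Y$, so $t_x(\alpha) = \tau(\gamma) = 0$. Theorem~\ref{thm:Scholz} now shows that \emph{every} trace kills $\alpha$.

A trace can be altered by any character of $B(\Pi)$ which is trivial on local classes. So $\alpha$ is local, which means that $a$ is a coboundary. We may therefore take $b$ to be a cocycle. With this choice, the conclusion $t(\alpha) = 0$ says that $\mathbf{z}$ is orthogonal to $b$. The same holds for any $\mathbf{z} \in \mathcal{Z}$ orthogonal to $\HH^2(\Pi,\mu)$, since adding a large and sufficiently divisible multiple of a suitable effective family makes it effective without changing the pairings. By duality for finite abelian groups, after subtracting an element of $\HH^2(\Pi,\mu)$ we may assume that $b$ is orthogonal to all of $\mathcal{Z}$.

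In particular $b$ kills the elements of degree $0$ in each $\mathcal{Z}_v$. So it is given on $\mathcal{Z}_v$ by $z \mapsto s_v \deg z$ for some $s_v \in \Q/\Z$. Let $d_v > 0$ generate $\deg \mathcal{Z}_v$, so that $s_v$ may be changed by any multiple of $1/d_v$. For $v \notin S$ we have $d_v = 1$ and $s_v = 0$. The least common multiple of the $d_v$ is the degree of an element of $\mathcal{Z}$, hence it kills $\sum_v s_v$. We can therefore arrange that $\sum_v s_v = 0$. Evaluating at complex points gives $2s_v = 0$ for real $v$ and $s_v = 0$ for complex $v$. Thus the $s_v$ are the invariants of an element of $\Br k$. Subtracting it from $b$ gives a locally trivial element of $\Br \mathcal{Y}$ which maps to $\gamma$.
\end{proof}

\subsection{Passing to a single field}
The next argument moves a zero-cycle to a closed point by means of a pencil, a standard technique in the arithmetic of zero-cycles (see e.g.~\cite{Lia13}).

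\begin{proposition}\label{prop:single}
Let $\tau_1,\dots,\tau_m$ be invariants of marked points, and let $\mathcal{A} \subseteq \HH^2(H,T_Y(E))$ be finite. Then there is a marked point with $x$ surjective whose invariant agrees with $\tau_1 + \dots + \tau_m$ on $\mathcal{A}$.
\end{proposition}
\begin{proof}
Let $V$ be a sum of sufficiently many copies of the regular representation of $H$ over $k$. Then $H$ acts freely on an open subset $V^\circ \subseteq \PP(V)$ whose complement has codimension at least $2$. Put $U = (V^\circ \times_k \Spec E)/H \times_k \PP^1$. The fibres of $U \to \X$ are open in $\PP^{\dim V-1} \times \PP^1$ by Hilbert's Theorem 90. So the given points of $\X$ come from distinct closed points of $U$, where we use the last coordinate to obtain the correct residue fields.

By Bertini's theorem \cite{KA79}, these points lie on a smooth projective curve $C \subset U$ which is a complete intersection of ample divisors in $(\PP(V)_E)/H \times \PP^1$. The induced $H$-torsor $\widetilde{C} \to C$ is connected, as $\widetilde{C}$ is a complete intersection of ample divisors in $\PP(V)_E \times \PP^1$.

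This torsor is trivial at infinitely many closed points of $C$. Indeed, if $g$ generates $k(\widetilde{C})$ over $k(C)$, then almost all points of $\widetilde{C}$ at which $g$ takes a value in $k$ have the same residue field as their image. Any marking of such a point has invariant $0$. After adding enough of them, our closed points form a reduced very ample divisor. Thus they form the fibre over $0$ of a finite morphism $f : C \to \PP^1$ which is \'etale over $0$ and $\infty$.

Let $C_Y \to C$ be the finite \'etale cover defined by $Y$. We apply the exact functor $f_*$ to the sequence $0 \to \Gm \to \Gm^Y \to T_Y \to 0$ of \'etale sheaves on $C$, and push out along the norm $f_*\Gm \to \Gm$. This gives an exact sequence
\[
0 \to \Gm \to Q \to f_*T_Y \to 0
\]
on $\PP^1$. As $\HH^3(\A^1_k,\Gm) = \HH^3(k,\Gm) = 0$, each $\gamma \in \mathcal{A}$ lifts to $\HH^2(\A^1_k,Q)$. Let $R \to \PP^1$ be the Weil restriction of $C_Y$ along $f$, which is \'etale over $\PP^1$. Over $R$, evaluation at the universal section followed by the norm is a retraction $Q \to \Gm$. So our lift of $\gamma$ yields a class $\beta_\gamma \in \Br(R|_{\A^1})$.

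Let $f$ be \'etale over $s \in k$. A $k_v$-point $r_v$ of $R_s$ amounts to a marking of every point of $f^{-1}(s)$ at every place above $v$. Corestriction preserves local invariants, and two lifts of $\gamma$ to $\HH^2(k,Q_s)$ differ by an element of $\Br k$. Therefore
\begin{equation}\label{eq:sum}
\sum_v \inv_v \beta_\gamma(r_v) = \sum_{q \in f^{-1}(s)} \tau_q(\gamma).
\end{equation}

Choose a finite set $S$ of places, containing the archimedean ones, such that $f$, $C_Y$, $R$ and the $\beta_\gamma$ spread out over the $S$-integers, with $f$ \'etale over $0$. We construct local points of $R$ as follows.
\begin{enumerate}
\item Let $v \in S$. For $s \in k_v$ close to $0$ there is a point of $R_s(k_v)$ close to the given point of $R_0(k_v)$, and each $\beta_\gamma$ takes the same value at both.
\item Let $v \notin S$ and $s \in \mathcal{O}_v$. The fibre of $f$ over $s$ is a finite union of henselian local schemes with finite residue fields. As $Y$ is pseudo-split, $C_Y$ has a section over it. This gives an $\mathcal{O}_v$-point of $R$, at which each $\beta_\gamma$ vanishes. When $s = 0$, every $k_v$-point of $R_s$ is integral.
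\item Fix a closed point $r_\infty \in R$ above $\infty$. Choose a sufficiently large place $v_0 \notin S$ which splits completely in $k(r_\infty)$ and in the extensions defined by the residues of the $\beta_\gamma$ at $r_\infty$. By Hensel's lemma, any $s \in k_{v_0} \setminus \mathcal{O}_{v_0}$ lifts to a point of $R$ congruent to $r_\infty$. Each $\beta_\gamma$ vanishes there, by the formula for its value in terms of its residue \cite[Thm.~3.7.5]{CTS21}.
\end{enumerate}
Hilbert's irreducibility theorem is compatible with strong approximation \cite{Mor90}. So there is $s \in k$ which is close to $0$ at $S$, is integral outside $S \cup \{v_0\}$, and is such that the fibre of $\widetilde{C}$ over $s$ is the spectrum of a field. Then $f^{-1}(s)$ is a single point, and the associated homomorphism to $H$ is surjective. By \eqref{eq:sum}, the marking given by (1)--(3) has the required invariant.
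\end{proof}

\subsection{Proofs of the criteria}

\begin{proof}[Proof of Theorem \ref{thm:realisation}]
By Proposition~\ref{prop:separate}, the invariants generate the character group of any finite subgroup of $\Ob(H,Y)$. So each character is a finite sum of invariants, and Proposition~\ref{prop:single} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
A homomorphism $\psi$ and the cyclotomic character together give a map $x : \Gamma_L \to G \times (\Z/n\Z)^\times$. If its image is $H$, then $x$ is a surjective point of $[\Spec E/H]$, and every such point arises in this way. So (2) implies (1) by Lemma~\ref{lem:PT}, and (1) implies (2) by Theorem~\ref{thm:realisation}.
\end{proof}

\begin{proof}[Proof of the criterion in Theorem \ref{thm:ultra}]
A lift of a surjection $\varphi : \Gamma_L \to F$ fails to be surjective exactly when its image lies in some $G_j$. Hence \eqref{eq:ext} is ultrasolvable if and only if there is a surjection $\psi : \Gamma_L \to G$ with $\psi^*c_j \neq 0$ for all $j$.

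Given such a $\psi$, define $x$ and $H$ as in the previous proof. For each $j$, Lemma~\ref{lem:PT} provides a class $\xi_j$ and a marking in $Y_{\xi_j}$. Together these give a marking in the pseudo-split set $\prod_j Y_{\xi_j}$, whose invariant satisfies (3). Conversely, given (1)--(3), we apply Theorem~\ref{thm:realisation} to the subgroup generated by the images of the $f_{\xi_j*}(c_j)$. This yields a surjection $x : \Gamma_L \to H$ with $x^*c_j \neq 0$ for all $j$, and we take $\psi$ to be its projection to $G$.
\end{proof}

\section{Locally trivial classes}\label{sec:local}

By Shapiro's lemma, $\HH^2(H,(E^\times)^Y)$ is the direct sum of the groups $\HH^2(H_y,E^\times)$, where $y$ runs over representatives of the orbits and $H_y$ is its stabiliser. So to describe the locally trivial classes it suffices to treat the case where $Y$ is a point. We do this now, and use it to complete the proof of Theorem~\ref{thm:ultra}.

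\subsection{Wild places}

\begin{lemma}\label{lem:wild}
Let $H$ be a $p$-group, let $\mu_p \subset k$, and let $v \mid p$. A $p$-primary element of $\Br \X_{k_v}$ which vanishes at all points over finite extensions of $k_v$ is zero.
\end{lemma}
\begin{proof}
Let $\Delta$ be the maximal pro-$p$ quotient of $\Gamma_{k_v}$, and put $\Pi = H \times_{\Gal(E/k)} \Delta$ and $P = \ker(\Pi \to \Delta)$. By \cite[(7.5.8)]{NSW08}, the $p$-primary parts of $\Br k_v$ and $\Br \X_{k_v}$ are $\HH^2(\Delta,\mu) = \Q_p/\Z_p$ and $\HH^2(\Pi,\mu)$. Let $b \in \HH^2(\Pi,\mu)$ be non-zero, and choose a character $\tau$ with $\tau(b) \neq 0$. On $\HH^2(\Delta,\mu)$ it is multiplication by some $d \in \Z_p$. The kernel of $\HH^2(\Delta,\mu) \to \HH^2(\Pi,\mu)$ is finite. So, on adding to $\tau$ a character divisible by the order of $b$, we may take $d$ to be an arbitrarily large positive integer.

Let $K/k_v$ be defined by $X^d + \pi X + \pi$, where $\pi$ is a uniformiser. It has no cyclic subextension of degree $p$. Indeed, if $p \mid d$ then its different has exponent $d$, whereas such a subextension would force the exponent to be at least $2(p-1)d/p + d/p - 1 > d$. Hence $\Gamma_K \to \Delta$ is surjective.

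We claim that it has a surjective lift $x : \Gamma_K \to \Pi$ with $\inv_K \circ\, x^* = \tau$, which proves the lemma. The claim is clear for $P = 1$. Otherwise we use the notation of Lemma~\ref{lem:central}, and let $x'$ be given by induction. For $\zeta \in \mu_p$ the class $e \cup \zeta$ dies on $\Pi$, so $x'^*e = 0$ and $x'$ has a lift $x$. Every class in $\HH^2(\Pi,\mu)$ has the form $z \cup \psi + b'$ with $\psi \in \Hom(\Pi',\mu_p)$, and twisting $x$ by $\chi$ adds $\inv_K(\chi \cup x'^*\psi)$ to its invariant. Put $m = \dim \Hom(\Pi',\mu_p)$, which is bounded independently of $d$. As $x'$ is surjective, local duality shows that at least $p^{[K:\Q_p]+2-m}$ lifts induce $\tau$. At most $p^m$ lifts are not surjective, so the claim follows for large $d$.
\end{proof}

\subsection{The algorithm}

\begin{proposition}\label{prop:decide}
One can decide whether a given class $b \in \HH^2(H,E^\times)$ is locally trivial.
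\end{proposition}
\begin{proof}
We may assume that $b$ is $p$-primary. After enlarging $E$, it comes from an extension $\widetilde{H}$ of $H$ by some $\mu_{p^i} \subset E$ with $i \geq 1$, which can be found by search. On passing to a Sylow subgroup we may assume that $H$ is a $p$-group, and on enlarging $i$ and $E$ is not needed further. A point kills $b$ if and only if it lifts to $\widetilde{H}$. This is a finite check at the archimedean places.

Let $w \mid p$ be a place of $E$, and let $H_w$ be its stabiliser. By Lemma~\ref{lem:wild}, the condition here is that $b$ dies in $\HH^2(H_w,E_w^\times)$. This asks whether an explicit system of polynomial equations is soluble over a $p$-adic field, which is decidable.

It remains to treat non-archimedean local fields $K$ whose residue field has order $q$ prime to $p$. By the usual presentation of the tame Galois group, a $K$-point is given by a pair $(g,h) \in H^2$ with $hgh^{-1} = g^q$. It lifts to $\widetilde{H}$ exactly when the pair lifts to one with the same relation. This depends only on the triple $(g,h,q \bmod N)$, where $N = |\widetilde{H}|$. Such a triple occurs if and only if, at some place of $E(\mu_N)$ not above $p$ or $\infty$, there are an element of the inertia group acting as $g$ on $E$, and an element of the decomposition group acting as $h$ on $E$ and as the $q$th power on $\mu_N$. Indeed, any two such elements lift to standard generators of an open subgroup of the tame Galois group. These triples can be listed, since there are finitely many ramified places and every element of $\Gal(E(\mu_N)/k)$ is a Frobenius element at an unramified one.
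\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:ultra}]
There are finitely many choices of $H$ and the $\xi_j$. So it suffices to decide whether a given combination $\gamma$ of the classes $f_{\xi_j*}(c_j)$ vanishes in $\Ob(H,Y)$. We search in parallel for a locally trivial class which maps to $\gamma$, using Proposition~\ref{prop:decide}, and for a marked point with $\tau(\gamma) \neq 0$. The latter condition involves only finitely many computable local invariants. By Proposition~\ref{prop:separate} exactly one of the searches terminates.
\end{proof}

\subsection{Odd prime powers}

\begin{proposition}\label{prop:odd}
Let $n$ be a power of an odd prime $p$, and let $H$ act on $E = \Q(\mu_n)$. Then every locally trivial $p$-primary class is zero. Hence $\Ob(H,Y)$ and $\HH^2(H,T_Y(E))$ have the same $p$-primary part.
\end{proposition}
\begin{proof}
We may assume that $Y$ is a point, that $n > 1$, and that $H$ is a $p$-group. Let $P = \ker(H \to \Gal(E/k))$ and $\widehat{P} = \Hom(P,\mu)$. A locally trivial class $b$ vanishes over the completion of $k$ at $p$, by Lemma~\ref{lem:wild}. In particular it vanishes over $\bar{k}$, so it has an image $\bar{b} \in \HH^1(k,\widehat{P})$.

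Over $k' = k(\mu_{n|P|})$ we have $\X = BP$, and $\bar{b}$ becomes a homomorphism $\Gamma_{k'} \to \widehat{P}$. The value of $b$ at a local point with image in a cyclic subgroup $C \subseteq P$ is given by cup product with $\bar{b}|_C$ \cite[\S6.1]{LS24}. So this homomorphism is zero, by local duality and the Chebotarev density theorem. Thus $\bar{b} \in \HH^1(\Gal(k'/k),\widehat{P})$. As $k'/k$ is totally ramified at $p$, we find that $\bar{b} = 0$, so $b$ comes from $\Br k$. Finally $\X$ has a $k$-point, because $\Gal(k(\mu)/k) \cong \Z_p$. Evaluating there gives $b = 0$.
\end{proof}

\begin{remark}\label{rem:units}
Let $S$ be a finite $H$-stable set of primes of $E$ which generates the class group. Then $\HH^2(H,T_Y(\mathcal{O}_{E,S}))$ injects into $\HH^2(H,T_Y(E))$. Indeed, by Shapiro's lemma the kernel is a quotient of a sum of groups $\HH^1(D,\Z^Y/\Z)$ with $D \subseteq H$. Such a group consists of the characters of $D$ which vanish on every point stabiliser, so it is zero as $Y$ is pseudo-split. In the setting of Proposition~\ref{prop:odd}, our criteria can therefore be tested in the cohomology of a finitely generated $H$-module.
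\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Central and cyclic kernels}
For these kernels the criterion simplifies, with no restriction on $F$.

\begin{corollary}
Let $A$ be a $p$-group with $p$ odd, on which $F$ acts by scalars. Then \eqref{eq:ext} is ultrasolvable if and only if for each $j$ there is $\chi \in \widehat{A}_j$ such that $\chi_*c_j \neq 0$ in $\HH^2(H_\chi,\Q(\mu_n)^\times)$, where $H_\chi$ is the stabiliser of $\chi$ in $G \times (\Z/n\Z)^\times$.
\end{corollary}
\begin{proof}
Any $H$ acts on $\widehat{A}_j$ through a cyclic group, so $\Sha^1_\cyc(H,\widehat{A}_j) = 0$. Thus $Y = \prod_j \widehat{A}_j$, and $\HH^2(H,T_Y(E))$ is the sum of the groups $\HH^2(H_y,E^\times)$ over the non-zero orbits. The component of the image of $c_j$ at $y = (y_1,\dots,y_r)$ is $y_{j*}c_j$. This shows that the condition is necessary. Conversely, take $H = G \times (\Z/n\Z)^\times$. At a point of the $j$th coordinate axis only $c_j$ can have a non-zero component, so there is a character which is non-zero on all $r$ classes. The result follows from Theorem~\ref{thm:ultra} and Proposition~\ref{prop:odd}.
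\end{proof}

\subsection{A purely global obstruction}\label{sec:example}
We finish by showing that the non-zero $\xi$ in Theorem~\ref{thm:universal} cannot be omitted. Let $p$ be odd, and let $\widetilde{G}_0$ be the free group of class $2$ and exponent $p$ on $g_1,\dots,g_4$. Let $Z = \langle [g_1,g_2][g_3,g_4] \rangle$ and $G_0 = \widetilde{G}_0/Z$. This group is of the kind used by Saltman \cite{Sal84} for Noether's problem. The subgroup $Z$ lies in the derived subgroup, so the class $\beta \in \HH^2(G_0,\F_p)$ of the extension remains non-zero in $\HH^2(G_0,\mathbb{C}^\times)$. However $Z$ contains no non-trivial commutator.

Let $C$ run over representatives of the conjugacy classes of subgroups of order $p$ in $G_0$, and choose an isomorphic lift $\widetilde{C}$ of each. Then $\widetilde{Y} = \coprod_C \widetilde{G}_0/\widetilde{C}$ is a $Z$-torsor over the pseudo-split set $Y = \coprod_C G_0/C$. Its sections modulo $Z$ form a torsor under $M = \F_p^Y/\F_p$. The class $\varepsilon \in \HH^1(G_0,M)$ of this torsor has coboundary $\pm\beta$.

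As $Z$ contains no non-trivial commutator, each $g \in G_0$ has a lift which fixes every point of $\widetilde{Y}$ above a fixed point of $g$. This lift has order dividing $p$, so it fixes a section. Hence $\varepsilon$ vanishes on cyclic subgroups. Put $G = G_0 \times \F_p$, let $u : G \to \F_p$ be the projection, and let $c = u \cup \varepsilon \in \HH^2(G,M)$.

\begin{proposition}
The class $c$ vanishes under every homomorphism $\Gamma_K \to G$ with $K$ a local field of characteristic $0$. However, there are a number field $L$ and a surjection $\psi : \Gamma_L \to G$ with $\psi^*c \neq 0$.
\end{proposition}
\begin{proof}
For the first part we may assume that $\mu_p \subset K$. Let $D$ be the image of $\Gamma_K$. If $\chi : M \to \F_p$ is $D$-invariant, then $\chi_*\varepsilon \in \Hom(D,\F_p)$ vanishes on cyclic subgroups, so it is zero. Thus $\chi_*c = 0$, and $c$ vanishes over $K$ by local duality.

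For the second part, let $G$ act trivially on $E = \Q(\mu_p)$, and identify $M$ with the $p$-torsion of $T_Y(E)$. The coboundary of $c$ in $\HH^3(G,E^\times)$ is $\pm u \cup \beta$, which is non-zero even in $\HH^3(G,\mathbb{C}^\times)$ by the K\"unneth formula. So $c$ is non-zero in $\Ob(G,Y)$, and Theorem~\ref{thm:realisation} applies.
\end{proof}

\end{document}
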